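\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\co}[1]{\langle #1\rangle}

\title{The $cd$-index and the face numbers of cubical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $cd$-index of every connected semi-Eulerian Buchsbaum cubical poset is non-negative, which settles the positivity problem for cubical decompositions of closed manifolds. For cubical complexes we show more: among closed connected manifolds of given dimension and number of vertices, the boundaries of stacked cubical polytopes minimize every coefficient. We also determine all linear inequalities satisfied by the face numbers of closed cubical manifolds.
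\end{abstract}

\section{Introduction}

The numbers of chains of faces in a polytope, sorted by the dimensions of their members, are non-negative linear combinations of the coefficients of one polynomial in non-commuting variables $c$ and $d$, the $cd$-index \cite{BaKla}. An inequality for this polynomial therefore implies a whole family of inequalities for face and flag numbers. Stanley \cite{Stanley94} proved that its coefficients are non-negative for polytopes, and Karu \cite{Karu} did so for all regular CW spheres. The simplex has the smallest $cd$-index among polytopes \cite{BE}, and even among Gorenstein* lattices \cite{EK}.

For general Eulerian posets negative coefficients occur, and it is an open problem to find the broadest natural class for which they do not \cite{Bayer}. Cell decompositions of closed manifolds are the first candidates beyond spheres; see \cite{CGS} for a recent discussion. Novik \cite{Novik} bounded part of the coefficients for triangulated manifolds of odd dimension. Juhnke, Samper and Venturello \cite{JSV} defined the $cd$-index of an arbitrary semi-Eulerian poset and proved that it is non-negative for connected triangulated manifolds. The results of Caster, Guyer and Samper \cite{CGS} allow other cells, but they require the face poset to have a suitable partition.

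This article solves the problem for manifolds built from cubes. Here Ehrenborg and Hetyei \cite{EH} have shown that an Eulerian cubical poset has a non-negative $cd$-index whenever Adin's cubical $h$-numbers $h_i^c$ \cite{Adin} are non-negative; see also \cite{GW}. These numbers are poorly understood. Their non-negativity for Cohen--Macaulay complexes is a question of Adin, and for cell decompositions of manifolds they can be negative (Example~\ref{ex:negative}). We work instead with the \emph{short} cubical $h$-vector, which is the sum of the $h$-vectors of the vertex links. Let $C_n$ denote the $cd$-index of the $n$-cube. All inequalities between polynomials are coefficientwise.

\begin{thmx}[Theorem~\ref{thm:nonneg}]\label{thm:A}
Let $K$ be a connected semi-Eulerian Buchsbaum cubical poset of dimension $n\geq 3$. Then its $cd$-index satisfies $\Phi_K\geq C_n\,c$. In particular, $\Phi_K$ has no negative coefficient.
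\end{thmx}

The bound is attained by two $n$-cubes glued along their boundaries. For cubical \emph{complexes}, in which any two cells meet in a common face, one expects more. Jockusch \cite{Jockusch} conjectured that stacked cubical polytopes minimize all face numbers among cubical polytopes with a given number of vertices. After partial results of Klee \cite{Klee}, this was recently proved by Folkerts \cite{Folkerts}, also for manifolds. Starting from his inequality for the edges, we lift the statement to the $cd$-index.

\begin{thmx}[Theorem~\ref{thm:LBT}, Corollary~\ref{cor:polytopes}]\label{thm:B}
Let $K$ be a cubical complex with $f_0$ vertices which is a connected closed $\mathbb F_2$-homology manifold of dimension $n\geq3$. Then
\[
\Phi_K\ \geq\ C_{n+1}+\bigl(2^{-n}f_0-2\bigr)\bigl(C_{n+1}-C_n\,c\bigr),
\]
with equality for boundaries of stacked cubical polytopes. If $K$ is the boundary of a polytope and equality holds at a single monomial other than $c^{n+1}$ and $dc^{n-1}$, then the polytope is stacked.
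\end{thmx}

As far as we know, Theorem~\ref{thm:B} is new even for polytopes. Behind both theorems is the question of which linear inequalities hold for cubical face numbers. For polytopes, the Cubical Generalized Lower Bound Conjecture of Babson, Billera and Chan \cite{BBC} predicts that they are generated by $g_i^c=h_i^c-h_{i-1}^c\geq 0$. Adin, Kalmanovich and Nevo \cite{AKN} showed that there are no others. For manifolds the inequality $g_3^c\geq0$ fails, and we find the complete list that replaces the conjectured one.

\begin{thmx}[Theorem~\ref{thm:cones}]\label{thm:C}
Let $n\geq 3$. The closed convex hull of the $f$-vectors of cubical complexes that are connected closed $n$-manifolds is a simplicial cone, whose apex is the $f$-vector of the boundary of the $(n+1)$-cube. It is defined by the cubical Dehn--Sommerville equations and the inequalities
\[
g_1^c\geq0,\qquad g_2^c\geq 0,\qquad g_i^c+g_{i+1}^c\geq 0\quad\text{for } 2\leq i\leq\lfloor n/2\rfloor .
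\]
\end{thmx}

The validity of these inequalities follows from known results; the new part is their completeness. Theorem~\ref{thm:cones} also describes the cones for cubical cell decompositions of manifolds and for Buchsbaum cubical complexes. We do not decide Adin's question or the conjecture of Babson, Billera and Chan.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and state the results from the literature on which the proofs depend.

A \emph{cubical poset} $K$ is a finite poset with a least element $\hat0$ in which every interval $[\hat0,x]$ with $x\ne\hat0$ is the face lattice of a cube. We identify $K$ with the corresponding regular CW complex and write $f_k$ for its number of $k$-cells. It is a \emph{cubical complex} if the intersection of any two cells is a face of both, possibly empty. Throughout, $K$ is pure of dimension $n\geq 1$, and $\chi(K)=\sum_k(-1)^kf_k$. The \emph{link} $\operatorname{lk}v$ of a vertex $v$ is the simplicial poset of all cells containing $v$.

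We call $K$ \emph{Buchsbaum} over a field $\mathbb F$ if all vertex links are Cohen--Macaulay over $\mathbb F$, and a \emph{closed $\mathbb F$-homology manifold} if they are Gorenstein* over $\mathbb F$. Let $\hat K=K\cup\{\hat 1\}$, a graded poset of rank $n+2$. We call $K$ \emph{semi-Eulerian} if all intervals of $\hat K$ other than $\hat K$ itself are Eulerian. Closed homology manifolds are Buchsbaum and semi-Eulerian. A cubical decomposition of a closed topological manifold is a closed homology manifold over every field.

Put $c=a+b$, $d=ab+ba$ and $e=a-b$ in the free algebra $\mathbb Q\langle a,b\rangle$, so that $e^2=c^2-2d$. The \emph{$ab$-index} of a bounded graded poset of rank $r$ is the sum, over all chains $\hat0<x_1<\dots<x_k<\hat1$ with $k\geq0$, of the products
\[
e^{r_1-1}\,b\,e^{r_2-r_1-1}\,b\cdots b\,e^{r-r_k-1},
\]
where $r_j$ is the rank of $x_j$. The empty chain contributes $e^{r-1}$. We write $\Psi_K$ for the $ab$-index of $\hat K$.

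\begin{theorem}[{\cite[Section 3]{JSV}}]\label{thm:JSV}
If $K$ is semi-Eulerian of dimension $n$, then
\[
\Phi_K:=\Psi_K+\bigl(\chi(\mathbb S^n)-\chi(K)\bigr)e^nb
\]
is a polynomial in $c$ and $d$.
\end{theorem}

This is the \emph{$cd$-index} of $K$. It has degree $n+1$, where $\deg c=1$ and $\deg d=2$. If $n$ is odd, or if $K$ is a sphere, the correction vanishes and $\Phi_K$ is the classical $cd$-index.

Let $D$ be the derivation of $\mathbb Q\langle a,b\rangle$ with $D(a)=D(b)=d$. Then
\[
D(c)=2d,\qquad D(d)=cd+dc,\qquad D(e)=0 .
\]
By the prism formula of Ehrenborg and Readdy \cite{ER}, the $cd$-indices $C_k$ of the face lattices of the cubes satisfy
\begin{equation}\label{eq:prism}
C_0=1,\qquad C_{k+1}=C_k\,c+D(C_k).
\end{equation}

We normalize Adin's \emph{short cubical $h$-polynomial} by setting
\begin{equation}\label{eq:eta}
\eta(K,t)=\sum_{i=0}^n\eta_it^i=\sum_{k=0}^nf_k\,t^k\Bigl(\frac{1-t}{2}\Bigr)^{n-k}=2^{-n}\sum_{v}h(\operatorname{lk}v,t).
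\end{equation}
The last equality, an observation of Hetyei recorded in \cite{Adin}, holds because a $k$-cube has $2^k$ vertices. In particular,
\[
2^n\eta_0=f_0,\qquad 2^n\eta_1=2f_1-nf_0,\qquad \eta(K,-1)=\chi(K).
\]
The polynomial $\eta(K,t)$ is multiplicative under Cartesian products. Let $I=[0,1]$, and let $\Theta^n$ be the sphere obtained by gluing two $n$-cubes along their boundaries. Then
\begin{equation}\label{eq:basic}
\eta(I^n,t)=1,\qquad \eta(\Theta^n,t)=1+t^n,\qquad \eta(\partial I^{n+1},t)=2(1+t+\dots+t^n).
\end{equation}
The \emph{connected sum} $K\#K'$ is formed by deleting an open facet from each of $K$ and $K'$ and identifying the two boundaries. Counting cells gives
\begin{equation}\label{eq:sum}
\eta(K\#K',t)=\eta(K,t)+\eta(K',t)-(1+t^n).
\end{equation}
A \emph{stacked cubical polytope} is obtained from a cube by successively attaching further cubes along facets. Its boundary is a connected sum of copies of $\partial I^{n+1}$.

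The \emph{long cubical $h$-numbers} are defined by $h_0^c=2^n$ and $h_i^c+h_{i+1}^c=2^n\eta_i$. Their differences $g_i^c=h_i^c-h_{i-1}^c$ satisfy
\begin{equation}\label{eq:g}
g_1^c=2^n(\eta_0-2),\qquad g_2^c=2^n(\eta_1-2\eta_0+2),\qquad g_i^c+g_{i+1}^c=2^n(\eta_i-\eta_{i-1}).
\end{equation}

\begin{example}\label{ex:negative}
The manifold $\Theta^1\times\Theta^4$ has $\eta=1+t+t^4+t^5$, and hence $h_3^c=-32$. The product of an $m$-gon with $\partial I^5$ is a cubical complex with $(\eta_0,\dots,\eta_5)=m(1,2,2,2,2,1)$, and hence $g_3^c=-64$.
\end{example}

Through \eqref{eq:eta} we will use the following three facts about vertex links. The first two can be found in \cite{Stanley91,Stanley94}. The third is part of the $g$-theorem for spheres \cite{Adiprasito,PP}; see \cite{KX} for homology spheres.

\begin{theorem}\label{thm:links}
Let $\Delta$ be a simplicial poset with $h$-vector $(h_0,\dots,h_n)$.
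\begin{itemize}
\item[(1)] If $\Delta\cup\{\hat1\}$ is Eulerian, then $h_i=h_{n-i}$ for all $i$.
\item[(2)] If $\Delta$ is Cohen--Macaulay over some field, then $h_i\geq0$ for all $i$.
\item[(3)] If $\Delta$ is a simplicial complex that is Gorenstein* over $\mathbb F_2$, then $h_0\leq h_1\leq\dots\leq h_{\lfloor n/2\rfloor}$.
\end{itemize}
\end{theorem}

By (1), every semi-Eulerian cubical poset satisfies the \emph{cubical Dehn--Sommerville equations} $\eta_i=\eta_{n-i}$. Our last ingredient is the cubical lower bound theorem.

\begin{theorem}[{\cite[Theorems 1.1 and 5.2]{Folkerts}}]\label{thm:Folkerts}
Let $K$ be a cubical complex which is a connected closed homology manifold of dimension $n\geq3$. Then
\[
g_2^c=2f_1-(n+2)f_0+2^{n+1}\geq0 .
\]
If $K$ is the boundary of a polytope, equality holds if and only if the polytope is stacked.
\end{theorem}

\section{The $cd$-index of a cubical poset}\label{sec:formula}

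Our first task is to express $\Phi_K$ through the numbers $\eta_i$. Let $R$ be right multiplication by $e$ on $\mathbb Q\langle a,b\rangle$. Since $D(e)=0$, the operators $D$ and $R$ commute.

\begin{definition}
For $0\leq i\leq n$ let
\[
Z_i^n=(D-R)^i(D+R)^{n-i}(b),\qquad W_i^n=Z_i^n+Z_{n-i}^n-(-1)^i\chi(\mathbb S^n)\,e^nb .
\]
Moreover, let
\[
E_n=e^{n+1}+\chi(\mathbb S^n)\,e^nb=\begin{cases}(c^2-2d)^{(n+1)/2}&\text{if $n$ is odd,}\\ (c^2-2d)^{n/2}\,c&\text{if $n$ is even.}\end{cases}
\]
\end{definition}

Since $(-1)^i\chi(\mathbb S^n)=(-1)^i+(-1)^{n-i}$, we have $W_i^n=W_{n-i}^n$.

\begin{theorem}\label{thm:formula}
Every semi-Eulerian cubical poset $K$ of dimension $n$ satisfies
\[
\Phi_K=E_n+\frac12\sum_{i=0}^n\eta_i\,W_i^n .
\]
\end{theorem}

\begin{proof}
Sorting the non-empty chains by their largest cell gives
\[
\Psi_K=e^{n+1}+\sum_{k=0}^nf_k\,C_k\,b\,e^{n-k}.
\]
Since $d-be=cb$, equation \eqref{eq:prism} yields
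\[
(D-R)(C_kb)=D(C_k)\,b+C_k(d-be)=C_{k+1}b .
\]
Hence $C_kbe^{n-k}=(D-R)^kR^{n-k}(b)$. The homogeneous form of \eqref{eq:eta} is
\[
\sum_kf_k\,x^k\Bigl(\frac{y-x}2\Bigr)^{n-k}=\sum_i\eta_i\,x^iy^{n-i}.
\]
We substitute the commuting operators $x=D-R$ and $y=D+R$ and apply both sides to $b$. This shows that $\Psi_K=e^{n+1}+\sum_i\eta_iZ_i^n$. As $\chi(K)=\sum_i(-1)^i\eta_i$, we obtain
\[
\Phi_K=E_n+\sum_{i=0}^n\eta_i\bigl(Z_i^n-(-1)^ie^nb\bigr).
\]
Now use $\eta_i=\eta_{n-i}$ to average the terms with indices $i$ and $n-i$.
\end{proof}

The next lemma determines the $W$-polynomials recursively. In particular, it shows that each of them is a polynomial in $c$ and $d$.

\begin{lemma}\label{lem:rec}
The following identities hold.
\begin{itemize}
\item[(1)] For $n\geq1$: \quad $W_0^n=C_n\,c-E_n$.
\item[(2)] For $n\geq2$: \quad $W_0^n+W_1^n=2D(C_{n-1}\,c)$.
\item[(3)] For $0\leq i\leq n$: \quad $W_{i+1}^{n+2}=D^2(W_i^n)-W_i^n\,(c^2-2d)+2(-1)^i\chi(\mathbb S^n)\,e^n\,cd$.
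\end{itemize}
\end{lemma}

\begin{proof}
A chain of cells of $\Theta^n$ is a chain of proper faces of the cube, possibly followed by one of the two facets. Thus $\Phi_{\Theta^n}=C_n(e+2b)=C_nc$. By Theorem~\ref{thm:formula} and \eqref{eq:basic}, this equals $E_n+W_0^n$, which proves (1). An equivalent form of (1) is $Z_0^n+Z_n^n=C_nc-e^{n+1}$.

By definition $Z_i^n+Z_{i+1}^n=2D(Z_i^{n-1})$. The multiples of $e^nb$ in $W_0^n$ and $W_1^n$ cancel, so
\[
W_0^n+W_1^n=2D(Z_0^{n-1}+Z_{n-1}^{n-1})=2D(C_{n-1}c-e^n)=2D(C_{n-1}c).
\]

For (3), put $L=D^2-R^2$ and $\kappa=(-1)^i\chi(\mathbb S^n)$. We have $L(Z_j^n)=Z_{j+1}^{n+2}$ for all $j$. Therefore
\[
W_{i+1}^{n+2}=L(W_i^n+\kappa\, e^nb)+\kappa\, e^{n+2}b=L(W_i^n)+\kappa\, e^n\bigl(cd+dc+e^2b-be^2\bigr).
\]
From $2b=c-e$ we get $e^2b-be^2=\frac12(e^2c-ce^2)=cd-dc$, and (3) follows.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{l|l}
$W_0^2=4dc$ & $W_0^4=16dc^3+16cdc^2+8c^2dc+16d^2c$\\
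$W_1^2=4cd$ & $W_1^4=8cdc^2+4c^2dc+4c^3d+24d^2c+24dcd+16cd^2$\\
$W_0^3=8dc^2+4cdc+2c^2d-4d^2$ & $W_2^4=8c^2dc+16d^2c+32dcd+32cd^2$\\
$W_1^3=4cdc+2c^2d+12d^2$ &
\end{tabular}
\caption{The $W$-polynomials for $2\leq n\leq4$, computed with Lemma~\ref{lem:rec}.}
\label{tab:W}
\end{table}

\begin{example}
For $K=\partial I^5$ all $\eta_i$ are equal to $2$. Theorem~\ref{thm:formula} gives
\[
E_4+2W_0^4+2W_1^4+W_2^4=c^5+30dc^3+48cdc^2+30c^2dc+8c^3d+100d^2c+80dcd+64cd^2,
\]
which is the polynomial $C_5$ obtained from \eqref{eq:prism}.
\end{example}

\section{$W$-polynomials and their coefficients}\label{sec:W}

Table~\ref{tab:W} shows that $W_0^n$ can have negative coefficients. In this section we prove that this happens only for the indices $0$ and $n$. The corresponding step for simplicial posets is the positivity of certain alternating sums of shelling components, proved in \cite[Section 5]{JSV}.

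As in the $c$-$2d$-index of \cite{BER}, it is convenient to use the letter $\delta=2d$. In this section a \emph{word} is a monomial in $c$ and $\delta$, and $\co{w}F$ is the coefficient of the word $w$ in $F$. Coefficientwise inequalities have the same meaning in both alphabets. We call a word \emph{admissible} if it ends in $\delta$ and contains $\delta$ at least twice.

\begin{theorem}\label{thm:W}
Let $1\leq i\leq n-1$. Then $W_i^n\geq0$. Moreover, $\co{c^{n+1}}W_i^n=0$, and $\co{w}W_i^n\geq1$ for every admissible word $w$ of degree $n+1$.
\end{theorem}

In the new alphabet, $D(c)=\delta$ and $D(\delta)=c\delta+\delta c$. So $D=D_1+D_2+D_3$, where $D_j$ sends a word to the sum of the results of all \emph{moves} of the $j$-th of the following types:
\begin{itemize}
\item[(1)] replace one letter $c$ by $\delta$;
\item[(2)] insert a $c$ immediately before one letter $\delta$;
\item[(3)] insert a $c$ immediately after one letter $\delta$.
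\end{itemize}
Thus $\co{w}D(v)$ counts the moves from $v$ to $w$. Since $e^2=c^2-\delta$, all coefficients of $e^{2k}$ and of $E_n$ lie in $\{0,1,-1\}$, and $\co{c^{n+1}}E_n=1$.

\begin{lemma}\label{lem:D}
Let $Q_k=D(C_k)-C_k\,c+c^{k+1}$ for $k\geq1$.
\begin{itemize}
\item[(1)] If $F\geq0$ and no power of $c$ occurs in $F$, then $D(F)\geq Fc$ and $D^2(F)\geq Fc^2$.
\item[(2)] We have $\co{c^k}C_k=1$, and $\co{w}C_k\geq1$ for every word $w$ of degree $k$.
\item[(3)] We have $\co{c^{k+1}}Q_k=0$ and $\co{\delta c^{k-1}}Q_k\geq1$. Every other word $w$ of degree $k+1$ satisfies $\co{w}Q_k\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
If a word $v$ contains $\delta$, then inserting $c$ after its last $\delta$ produces $vc$. So under the hypothesis of (1) we have
\begin{equation}\label{eq:D3}
D(F)\geq D_3(F)\geq Fc .
\end{equation}
No move produces a power of $c$. Hence \eqref{eq:D3} also applies to $D(F)$, and $D^2(F)\geq D(F)c\geq Fc^2$.

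Every word containing $\delta$ is the result of a move of type (1). Therefore (2) follows from \eqref{eq:prism} by induction.

For (3), the claim about $c^{k+1}$ is clear. Applying \eqref{eq:D3} to $F=C_k-c^k$ gives $Q_k\geq D_1(C_k)+D_2(C_k)$. By (2), $\co{w}D_1(C_k)$ is at least the number of letters $\delta$ in $w$. If $w$ has exactly one $\delta$ and begins with $c$, then in addition $\co{w}D_2(C_k)\geq1$.
\end{proof}

When $n$ is even, the last term in Lemma~\ref{lem:rec}(3) has negative coefficients. To absorb them we count pairs of consecutive moves.

\begin{lemma}\label{lem:paths}
Let $w$ be an admissible word of degree at least $6$. Let $p(w)$ be the number of sequences of two moves that lead from some admissible word to $w$. Then $p(w)\geq1$. If $w=u\,c\delta$, where $u$ is a product of factors $c^2$ and $\delta$, then $p(w)\geq3$.
\end{lemma}

\begin{proof}
We first observe that every admissible word $v$ of degree at least $5$ arises from an admissible word by one move. If $v$ contains $c$, then some $c$ stands immediately before a $\delta$, and we delete it. Otherwise $v=\delta^k$ with $k\geq3$, and $v$ arises from $c\delta^{k-1}$. Applying this observation twice gives $p(w)\geq1$.

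Now let $w=uc\delta$ be as in the statement. Then $u$ contains $\delta$ and has degree at least $4$. Note that a factor $\delta c^{j+1}\delta$ arises from $\delta c^j\delta$ by two different moves, one of type (2) and one of type (3).

\smallskip
{\sf Case 1:} $u=u'c^2$. Then $u'$ contains $\delta$. Each of the two steps
\[
u'c\delta\longrightarrow u'c^2\delta\longrightarrow w
\]
can be made in two ways, so $p(w)\geq4$.

\smallskip
{\sf Case 2:} $u=u'\delta$. Then $u'$ is non-empty. There are two moves from $u'\delta\delta$ to $w$. There is a third move to $w$ from a word of the form $u''\delta c\delta$: if $u'$ contains $c$, let $u''$ be $u'$ without its last $c$, and otherwise let $u''$ be $u'$ with its first letter replaced by $c$. Both $u'\delta\delta$ and $u''\delta c\delta$ are admissible and have degree at least $5$. By the observation, each of the three moves can be preceded by a move from an admissible word. Hence $p(w)\geq3$.
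\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
We use induction on $n$. By symmetry we may assume $i\leq n/2$.

\smallskip
{\sf Case 1:} $i=1$. Parts (1) and (2) of Lemma~\ref{lem:rec}, together with \eqref{eq:prism}, give
\begin{align*}
W_1^n&=2D(C_{n-1})\,c+2C_{n-1}\delta-C_nc+E_n\\
&=Q_{n-1}\,c+2C_{n-1}\delta+(E_n-c^{n+1}).
\end{align*}
The word $c^{n+1}$ occurs in none of the three summands. By Lemma~\ref{lem:D}, every other word ending in $c$ has coefficient at least $1-1=0$, and every word ending in $\delta$ has coefficient at least $2-1=1$.

\smallskip
{\sf Case 2:} $i=2$ and $n=4$. By Case 1 we have $W_1^2=2c\delta$, and
\[
D^2(c\delta)=c^3\delta+2c^2\delta c+c\delta c^2+3c\delta^2+3\delta c\delta+2\delta^2c .
\]
Lemma~\ref{lem:rec}(3) gives $W_2^4=4c^2\delta c+4\delta^2c+8\delta c\delta+8c\delta^2$, which has the required properties.

\smallskip
{\sf Case 3:} $i\geq2$ and $n\geq5$. The induction hypothesis applies to $W=W_{i-1}^{n-2}$. By Lemma~\ref{lem:rec}(3),
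\[
W_i^n=G+(-1)^{i-1}\chi(\mathbb S^n)\,e^{n-2}c\delta,\qquad\text{where}\quad G=\bigl(D^2(W)-Wc^2\bigr)+W\delta .
\]
Lemma~\ref{lem:D}(1) shows that $G\geq0$, and $c^{n+1}$ does not occur in $G$. An admissible word $w$ does not occur in $Wc^2$, so
\[
\co{w}G\geq\co{w}D^2(W)\geq p(w)\geq1 .
\]
If $n$ is odd, then $W_i^n=G$ and we are done.

Let $n$ be even. Then $W_i^n$ differs from $G$ only at the words $w=uc\delta$ in which $u$ is a product of factors $c^2$ and $\delta$, and there the difference is $\pm2$. If $u$ contains $\delta$, then Lemma~\ref{lem:paths} gives $\co{w}W_i^n\geq3-2=1$.

The only remaining word is $c^{n-1}\delta$, which is not admissible. It arises by two moves only from $c^{n-1}$, which does not occur in $W$, and from $c^{n-3}\delta$, in exactly one way. Hence
\[
\co{c^{n-1}\delta}W_i^n=\co{c^{n-3}\delta}W_{i-1}^{n-2}+2(-1)^{i-1}.
\]
For even $n$, this coefficient is $2$ in Case 1 and $0$ in Case 2. Consequently it is $2$ for all odd $i$ and $0$ for all even $i$. This completes the induction.
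\end{proof}

\section{Linear inequalities for the face numbers}\label{sec:cones}

We next determine the linear inequalities satisfied by the numbers $\eta_i$. For cubical posets we need one that does not come from the vertex links. It says that $h_2^c\geq0$, and it will compensate for the negative coefficients of $W_0^n$.

\begin{lemma}\label{lem:connected}
Every connected Buchsbaum cubical poset satisfies $\eta_0\geq1$ and $\eta_1\geq\eta_0-1$.
\end{lemma}

\begin{proof}
A facet has $2^n$ vertices, so $\eta_0\geq1$. The vertex links are Cohen--Macaulay and hence strongly connected. As $K$ is connected, its facets can therefore be listed as $F_1,\dots,F_s$ in such a way that each $F_j$ with $j\geq2$ shares an $(n-1)$-face $G_j$ with an earlier facet.

Let $u$ be a vertex and $\varepsilon$ an edge at $u$. Call the pair $(u,\varepsilon)$ \emph{late} if $\varepsilon$ does not belong to the first facet that contains $u$. That facet has exactly $n$ edges at $u$. So the number of late pairs is $2f_1-nf_0=2^n\eta_1$.

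Let $v$ be a vertex outside $F_1$, and let $F_j$ be the first facet that contains it. Then $v\notin G_j$, so a unique edge $\varepsilon$ of the cube $F_j$ joins $v$ to a vertex $u$ of $G_j$. The vertex $u$ lies in an earlier facet. The edge $\varepsilon$ does not, because it contains $v$. Thus $(u,\varepsilon)$ is late, and this pair determines $v$ as the other end of $\varepsilon$. We conclude that $2^n\eta_1\geq f_0-2^n$.
\end{proof}

\begin{theorem}\label{thm:cones}
Let $n\geq3$ and $m=\lfloor n/2\rfloor$. For each of the following classes of connected $n$-dimensional objects, the closed convex hull of the vectors $(\eta_0,\dots,\eta_n)$ is the simplicial cone defined by the stated conditions.
\begin{itemize}
\item[(1)] Buchsbaum cubical posets:
\[
\eta_0\geq1,\qquad \eta_1\geq\eta_0-1,\qquad \eta_2,\dots,\eta_n\geq0 .
\]
\item[(2)] Semi-Eulerian Buchsbaum cubical posets:
\[
\eta_i=\eta_{n-i}\ \text{ for all } i,\qquad \eta_0\geq1,\qquad \eta_1\geq\eta_0-1,\qquad \eta_2,\dots,\eta_m\geq0 .
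\]
\item[(3)] Cubical complexes that are closed $\mathbb F_2$-homology manifolds:
\[
\eta_i=\eta_{n-i}\ \text{ for all } i,\qquad \eta_0\geq2,\qquad 2\eta_0-2\leq\eta_1\leq\eta_2\leq\dots\leq\eta_m .
\]
\end{itemize}
The hull in {\rm(1)} stays the same if one allows only cubical complexes. The hulls in {\rm(2)} and {\rm(3)} stay the same if one allows only closed PL manifolds.
\end{theorem}

By \eqref{eq:g}, part (3) implies Theorem~\ref{thm:C}.

\begin{proof}
The conditions in (1) and (2) are necessary by \eqref{eq:eta}, Theorem~\ref{thm:links} and Lemma~\ref{lem:connected}. In (3), the inequalities $\eta_1\leq\dots\leq\eta_m$ come from Theorem~\ref{thm:links}(3), and $2\eta_0-2\leq\eta_1$ is Theorem~\ref{thm:Folkerts}. The inequality $\eta_0\geq2$ is the theorem of Klee \cite{Klee} that a closed $n$-dimensional cubical pseudomanifold has at least $2^{n+1}$ vertices.

In each part the inequalities are linearly independent, and their number is the dimension of the space defined by the equations. So they define a simplicial cone. Written as polynomials in $t$, its apex and the directions of its rays are as follows.
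\begin{center}
\begin{tabular}{c|c|c|c}
&apex&first ray&remaining rays\\\hline
(1)&$1$&$1+t$&$t^j\quad(1\leq j\leq n)$\\
(2)&$1+t^n$&$(1+t)(1+t^{n-1})$&$t^j+t^{n-j}\quad(1\leq j\leq m)$\\
(3)&$2(1+\dots+t^n)$&$(1+t)(1+\dots+t^{n-1})$&$t^j+\dots+t^{n-j}\quad(1\leq j\leq m)$
\end{tabular}
\end{center}
By \eqref{eq:basic}, the apices are attained by $I^n$, $\Theta^n$ and $\partial I^{n+1}$.

Suppose that a closed convex set contains a point $p$ and points $x_N$ with $x_N/\lambda_N\to\rho$, where $\lambda_N\to\infty$. Then for every $s\geq 0$ it contains $p+s\rho$, the limit of $(1-s/\lambda_N)p+(s/\lambda_N)x_N$. It therefore suffices to find such a sequence of examples for each ray $\rho$.

\smallskip
{\sf The first rays.} Let $B_N=[0,N]\times I^{n-1}$, subdivided into $N$ unit cubes. In the three parts we take $B_N$, the double of $B_N$ along its boundary, and $\partial(B_N\times I)$, respectively. Increasing $N$ by one adds the cells of the product of a half-open edge with $I^{n-1}$, $\Theta^{n-1}$ and $\partial I^n$, respectively. A half-open edge contributes the factor $(1+t)/2$ to $\eta$. By \eqref{eq:basic}, the increment is a positive multiple of the first ray.

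\smallskip
{\sf The remaining rays in (1).} The complete graph $K_N$ has $\eta=\frac N2\bigl(1+(N-2)t\bigr)$. The product $(K_N)^j\times I^{n-j}$ is a connected cubical complex. Its vertex links are joins of finite point sets, so it is Buchsbaum. After rescaling, its polynomial $\eta$ tends to $t^j$.

\smallskip
{\sf The remaining rays in (2).} By \eqref{eq:basic} and \eqref{eq:sum}, a connected sum of $N$ copies of $\Theta^j\times\Theta^{n-j}$ has $\eta=1+t^n+N(t^j+t^{n-j})$.

\smallskip
{\sf The remaining rays in (3).} We use Coxeter's surfaces \cite{Coxeter}, which are special cases of the mirror complexes in \cite{BBC}. For $N\geq 3$, let $\Sigma_N$ be the subcomplex of $I^N$ generated by the squares whose two directions are consecutive modulo $N$. It contains the graph of $I^N$, and all its vertex links are $N$-gons. Hence it is a connected closed surface with
\[
\eta(\Sigma_N,t)=2^{N-2}\bigl(1+(N-2)t+t^2\bigr).
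\]
Take the cubical complex $(\Sigma_N)^j\times\partial I^{n-2j+1}$, omitting the last factor if $n=2j$. It is a connected closed PL manifold. After rescaling, its polynomial $\eta$ tends to $t^j(1+\dots+t^{n-2j})$.
\end{proof}

\section{Lower bounds for the $cd$-index of cubical manifolds}\label{sec:main}

We now insert the inequalities of Section~\ref{sec:cones} into Theorem~\ref{thm:formula} and apply Theorem~\ref{thm:W}.

\begin{theorem}\label{thm:nonneg}
Let $K$ be a connected semi-Eulerian cubical poset of dimension $n\geq3$ that is Buchsbaum over some field. Then
\[
\Phi_K\ \geq\ C_n\,c+2\bigl(2^{-n}f_0-1\bigr)D(C_{n-1}\,c)\ \geq\ C_n\,c .
\]
The first inequality is an equality for the doubles of the balls $B_N$.
\end{theorem}

\begin{proof}
The indices $0,1,n-1,n$ are distinct. Theorem~\ref{thm:formula} and Lemma~\ref{lem:rec} give
\begin{align*}
\Phi_K&=(E_n+W_0^n)+(\eta_0-1)(W_0^n+W_1^n)+(\eta_1-\eta_0+1)W_1^n+\frac12\sum_{i=2}^{n-2}\eta_iW_i^n\\
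&=C_nc+2(\eta_0-1)D(C_{n-1}c)+(\eta_1-\eta_0+1)W_1^n+\frac12\sum_{i=2}^{n-2}\eta_iW_i^n .
\end{align*}
In the last line the scalars are non-negative by Theorem~\ref{thm:links}(2) and Lemma~\ref{lem:connected}. The polynomials are non-negative by Theorem~\ref{thm:W} and Lemma~\ref{lem:D}(2). For the double of $B_N$ we have $\eta_1=\eta_0-1$ and $\eta_i=0$ for $2\leq i\leq n-2$.
\end{proof}

For cubical complexes we write
\[
S_n(f_0)=C_{n+1}+\bigl(2^{-n}f_0-2\bigr)\bigl(C_{n+1}-C_nc\bigr),
\]
and we denote by $[w]F$ the coefficient in $F$ of a monomial $w$ in $c$ and $d$.

\begin{theorem}\label{thm:LBT}
Let $K$ be a cubical complex which is a connected closed $\mathbb F_2$-homology manifold of dimension $n\geq3$. Then
\[
\Phi_K\geq S_n(f_0)\geq C_{n+1}.
\]
More precisely, let $w\notin\{c^{n+1},dc^{n-1}\}$ be a $cd$-monomial of degree $n+1$ in which $d$ occurs $\nu$ times. Then
\[
[w]\Phi_K\geq[w]S_n(f_0)+2^{\nu-n-1}\,g_2^c(K).
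\]
\end{theorem}

\begin{proof}
Consider the affine combination
\[
(\eta_0-1)\,\eta(\partial I^{n+1},t)-(\eta_0-2)\,\eta(\Theta^n,t)=\eta_0(1+t^n)+(2\eta_0-2)(t+\dots+t^{n-1}).
\]
The right-hand side of the formula in Theorem~\ref{thm:formula} is an affine function of $\eta$. It sends this polynomial to $(\eta_0-1)C_{n+1}-(\eta_0-2)C_nc=S_n(f_0)$. Subtracting, we obtain
\[
\Phi_K-S_n(f_0)=\frac12\sum_{i=1}^{n-1}(\eta_i-2\eta_0+2)\,W_i^n .
\]
By Theorem~\ref{thm:cones}(3) and \eqref{eq:g}, each factor $\eta_i-2\eta_0+2$ is at least $2^{-n}g_2^c\geq0$. Theorem~\ref{thm:W} therefore gives
\[
\Phi_K-S_n(f_0)\geq2^{-n-1}g_2^c\cdot T\geq0,\qquad\text{where}\quad T=\sum_{i=1}^{n-1}W_i^n .
\]
We also have $S_n(f_0)\geq C_{n+1}$, since $\eta_0\geq2$ and $C_{n+1}-C_nc=D(C_n)\geq 0$.

It remains to bound the coefficients of $T$. Theorem~\ref{thm:formula} for $\partial I^{n+1}$ reads $C_{n+1}=E_n+2W_0^n+T$. Hence
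\[
T=C_{n+1}-2C_nc+E_n=Q_n+(E_n-c^{n+1}).
\]
By Lemma~\ref{lem:D}(3), every word in $c$ and $\delta$ other than $c^{n+1}$ and $\delta c^{n-1}$ has coefficient at least $2-1=1$ in $T$. As $\delta=2d$, this means $[w]T\geq2^\nu$.
\end{proof}

\begin{corollary}\label{cor:polytopes}
Let $P$ be a cubical polytope of dimension $n+1\geq4$ with $f_0$ vertices. Then $\Phi_{\partial P}\geq S_n(f_0)$. If $P$ is stacked, equality holds. Otherwise the inequality is strict at every monomial of degree $n+1$ other than $c^{n+1}$ and $dc^{n-1}$.
\end{corollary}

\begin{proof}
If $P$ is stacked, then \eqref{eq:basic} and \eqref{eq:sum} give $\eta_i=2\eta_0-2$ for $1\leq i\leq n-1$, so equality holds by the previous proof. Otherwise $g_2^c>0$ by Theorem~\ref{thm:Folkerts}, and Theorem~\ref{thm:LBT} applies.
\end{proof}

The two excluded coefficients are $1$ and $f_0-2$, so equality always holds there.

If $K$ is Eulerian, its flag $h$-numbers are sums of coefficients of $\Phi_K$, and the $\gamma$-polynomial of its barycentric subdivision is $\Phi_K(1,2t)$ \cite[Section 2.3]{Gal}. This gives one more consequence.

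\begin{corollary}
Let $K$ be a cubical complex which is a connected closed manifold of odd dimension $n\geq3$. Then each flag $h$-number of $K$, and each $\gamma$-number of its barycentric subdivision, is at least the corresponding number computed from $S_n(f_0)$. Boundaries of stacked cubical polytopes attain all these bounds.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:A} needs some assumption on the shape of the cells, even for complexes with the intersection property. For a regular CW decomposition of a closed manifold of even dimension $n$, the definition of $\Phi$ gives $[c^{n-1}d]\Phi=f_n-\chi$. The cell complex dual to the $16$-vertex triangulation of the K3 surface \cite{CK} thus has $[c^3d]\Phi=16-24<0$. Our method uses the product structure of the cube. It does not decide whether every odd-dimensional closed connected manifold with the intersection property has a non-negative $cd$-index.
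\end{remark}

\end{document}
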